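# Subprincipal symbols of Toeplitz operators without symbol calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charles proved that, on a compact prequantizable symplectic manifold, the half-form corrected Kostant–Souriau operators satisfy the Weyl product rule modulo $k^{-2}$ and an explicit commutator formula modulo $k^{-3}$. His proof computes two correction terms, one of them in a noncommutative symbol calculus, and finds that they cancel. We prove the full theorem without computing either term. The error in the commutator formula is a derivation, so it can be tested on Hamiltonians that preserve the almost complex structure at a single point. For these, both terms vanish at that point.

## 1. The theorem

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, with a compatible almost complex structure $j$. Let $L$ be a Hermitian line bundle with a Hermitian connection $\nabla$ of curvature $-i\omega$, and let $A$ be a Hermitian vector bundle.

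Write $V=V'+V''$ for the decomposition of a complex vector field into types $(1,0)$ and $(0,1)$. Throughout, $X=X_f$ and $Y=X_g$ are the Hamiltonian vector fields of $f,g\in C^\infty(M)$, with the conventions
$$df=\omega(X,\cdot),\qquad \{f,g\}=\omega(X,Y)=-Xg,\qquad X_{\{f,g\}}=-[X,Y].$$
Embed $M$ in a Euclidean space. On $M\times M$, put $r=|x-y|$ and let $\Delta$ be the diagonal.

**Quantum spaces.** Let $\mathcal H_k\subset C^\infty(M,L^k\otimes A)$ be finite-dimensional spaces of almost holomorphic sections in the sense of [2, Theorem 1.1]. This means that the kernel of the orthogonal projector $\Pi=\Pi_k$, with respect to the Liouville measure, satisfies for every $N$
$$\Pi(x,y)=\Big(\frac{k}{2\pi}\Big)^nE^k\sum_{-N\le \ell\le N/2}k^{-\ell}c_\ell+O(k^{n-(N+1)/2}).\tag{1}$$
Here $E$ and the $c_\ell$ are smooth sections of $L\boxtimes L^*$ and $A\boxtimes A^*$ such that:

- $E=1$ on $\Delta$, $|E|<1$ off $\Delta$, and $E(y,x)=E(x,y)^*$;
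- $\nabla_{V''}E=O(r^2)$ for all $V$, where $\nabla$ acts on the variable $x$;
- $c_0=\mathrm{id}$ on $\Delta$, and $c_\ell=O(r^{3|\ell|})$ for $\ell<0$.

The definition also includes bounds on derivatives. They allow (1) to be differentiated, each derivative costing a factor $k$ in the remainder [2, §§2.2, 2.4].

**Toeplitz operators.** For $a\in C^\infty(M,\operatorname{End}A)$, put $T(a)=\Pi a\Pi$. Let $\mathcal T$ be the space of families $S=\Pi S\Pi$ having an asymptotic expansion $S\sim\sum_{\ell\ge0}k^{-\ell}T(a_\ell)$ in operator norm. The principal symbol of $S$ is $\sigma(S)=a_0$. We use only the following standard facts [2, Theorems 1.3 and 1.4]: $\mathcal T$ is an algebra, and
$$\sigma(S_1S_2)=\sigma(S_1)\sigma(S_2),\qquad \|S\|\to\sup|\sigma(S)|,\qquad \Big(\frac{2\pi}{k}\Big)^nS(z,z)\to\sigma(S)(z).\tag{2}$$
Put $\mathcal T[k]=\bigcup_m k^m\mathcal T$. Applying the norm formula to the first nonzero coefficient gives, for any integer $m$,
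$$S\in\mathcal T[k]\ \text{ and }\ \|S\|=o(k^{1-m})\quad\Longrightarrow\quad S\in k^{-m}\mathcal T.\tag{3}$$

**Half-form derivatives.** Let $V\mapsto D_V$ be a linear map from vector fields to operators on $C^\infty(M,A)$ such that, for all functions $u$ and sections $s$,
$$D_V(us)=(Vu)s+uD_Vs,\qquad D_{uV}=uD_V+\tfrac12V'u.\tag{4}$$

These maps have a simple description. Let $p$ be the projection of complex $n$-forms onto their component in $K=\Lambda^{n,0}T^*M$, and put $D^K_V=p\mathcal L_V$ on $K$. By Cartan's formula,
$$D^K_{uV}\mu-uD^K_V\mu=(du)^{1,0}\wedge\iota_{V'}\mu=(V'u)\mu .$$
If $\delta$ is a square root of $K$, the derivative defined by $D_V^K(s^2)=2s\otimes D^\delta_Vs$ therefore satisfies (4). Write $A=B\otimes\delta$. Two solutions of (4) on $A$ differ by an $\operatorname{End}A$-valued one-form, so the solutions are exactly
$$D=\nabla^B\otimes1+1\otimes D^\delta,\qquad \nabla^B\text{ a connection on }B.\tag{5}$$

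Let $F^D(U,V)=[D_U,D_V]-D_{[U,V]}$, a section of $\operatorname{End}A$. Define the function $F^K(U,V)$ in the same way from $D^K$. This expression is additive under tensor products, so
$$F^D=iR+\tfrac12F^K,\tag{6}$$
where $iR$ is the curvature of $\nabla^B$. Likewise $[D_V,a]=\nabla^B_Va$ for sections $a$ of $\operatorname{End}A=\operatorname{End}B$.

By (4), $D$ is local, and $\delta$ always exists locally. Hence (6) defines an $\operatorname{End}A$-valued two-form $R$ even when $K$ has no global square root. Set
$$P_V=\nabla_V^{L^k}\otimes1+1\otimes D_V,\qquad \hat f=f+\tfrac ikP_X,\qquad Q(f)=\Pi\hat f\,\Pi .$$

**Theorem.** *Let $D$ satisfy (4). For all $f,g\in C^\infty(M)$ and $S\in\mathcal T$:*

1. *$Q(f)\in\mathcal T$, with principal symbol $f$.*
2. *$ik[Q(f),S]\in\mathcal T$, with principal symbol $-[D_X,\sigma(S)]$.*
3. *$Q(f)Q(g)=Q(fg)+\frac1{2ik}Q(\{f,g\})$ modulo $k^{-2}\mathcal T$.*
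4. *$[Q(f),Q(g)]=\frac1{ik}Q(\{f,g\})+\frac1{ik^2}T(R(X,Y))$ modulo $k^{-3}\mathcal T$.*

For $D$ as in (5), this is the main theorem of Charles [1, Theorem 1.1]. For general $D$ it is his extension [1, Theorem 5.1]. We do not need his assumption that $D$ is compatible with the metric of $A$.

## 2. Previous proofs and what is new

In the Kähler case, with $A$ a line bundle, the product and commutator formulas were obtained in [3] using Fourier integral operators. Related computations of the Berezin–Toeplitz product are due to Karabegov–Schlichenmaier [6] and Ma–Marinescu [7] for Kähler manifolds, and to Ioos [5] for the $k^{-1}$ coefficient on symplectic manifolds.

To my knowledge, the only proof of the theorem in full generality is that of [1]. It quotes assertions 1 and 2 from [2]. For assertions 3 and 4 it imports from [2] a filtered algebra of kernels, the noncommutative product of their polynomial symbols, and the symbols of $k^{-1}P_X\Pi$ and $[\hat f,\Pi]$. It evaluates two products in this calculus, computes $F^K$ in a moving frame, and observes a cancellation.

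The new step here is to test assertion 4 only on Hamiltonians with $\mathcal L_Xj=0$ at the point under consideration (Lemma 1). There is then nothing to cancel, and upper bounds suffice. We need no composition formula for kernels, no polynomial symbols, no value of a Gaussian integral, and no frame computation of $F^K$. All the required bounds are derived from (1) in Section 4, and assertions 1 and 2 are proved as well. The quoted facts (2), which [1] also uses, concern leading order only.

Several ingredients are borrowed:

- The use of $[\hat f,\Pi]$ and of identity (7) follows [1, 2]. The corresponding curvature formula appears in Foth–Uribe [4].
- The derivation property of the commutator defect is noted in [1, Proposition 3.3], but is not used there to determine it.
- The integration by parts for assertion 3 is in the spirit of Tuynman's lemma [8].

## 3. Hamiltonians that are Killing at a point

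For any idempotent $e$ and operators $G,H$, we have
$$eGe\,He-eGHe=-eG(1-e)He=[G,e]\,(1-e)\,[H,e].\tag{7}$$
We shall apply this both to $p$ and to $\Pi$.

Call $f$ **Killing at $z$** if $(\mathcal L_Xj)(z)=0$.

**Lemma 1.** *Every real covector at $z$ is the differential of a real function that is Killing at $z$. If $f$ is Killing at $z$, then $F^K(X,Y)(z)=0$ for every $g$.*

*Proof.* Take Darboux coordinates centred at $z$, and let $\xi$ be the vector $\omega$-dual to the given covector. Put $J=j(0)$ and $\dot J=\partial_\xi j(0)$. Since $j(x)$ is a symplectic matrix with square $-1$, we have $J\dot J=-\dot JJ$, and
$$W=\tfrac12J\dot J=-\tfrac12J^{-1}\dot J\in\mathfrak{sp}(2n,\mathbb R).$$
So $X(x)=\xi+Wx$ is the Hamiltonian field of a polynomial of degree at most two, and
$$(\mathcal L_Xj)(0)=\dot J-WJ+JW=\dot J-\tfrac12\dot J-\tfrac12\dot J=0.$$
Cutting this polynomial off away from $z$ proves the first claim.

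For the second claim, (7) gives, on $K$,
$$F^K(X,Y)=[\mathcal L_X,p](1-p)[\mathcal L_Y,p]-[\mathcal L_Y,p](1-p)[\mathcal L_X,p].$$
Here $[\mathcal L_X,p]$ and $[\mathcal L_Y,p]$ are tensors, namely the Lie derivatives of $p$. We have $(p\mu)(V_1,\dots,V_n)=\mu(V_1',\dots,V_n')$ with $V'=\frac12(V-ijV)$. Hence $[\mathcal L_X,p]$ vanishes wherever $\mathcal L_Xj$ does. ∎

## 4. Bounds on the kernel

Write $\widetilde\nabla$ for the covariant derivative in the variable $y$; it commutes with $\nabla$. Given $f$, put
$$\Lambda=\nabla_X+\widetilde\nabla_X-i\big(f(x)-f(y)\big),\qquad h=\frac{\Lambda E}{E}\quad\text{where }E\neq0 .$$

**Lemma 2.** *There are constants $\varepsilon,C>0$ such that $|E|\le e^{-2\varepsilon r^2}$ and, near $\Delta$,*
$$|h(x,y)|\le C\big(|(\mathcal L_Xj)(y)|\,r^2+r^3\big).\tag{8}$$

*Proof.* By hypothesis and symmetry, $\nabla_{U''}E$ and $\widetilde\nabla_{U'}E$ are $O(r^2)$. On $\Delta$ the bundle $L\boxtimes L^*$ is trivial, and $\nabla_U+\widetilde\nabla_U$ restricts to the ordinary derivative along $U$. Since $E=1$ there, we get $\nabla_{V'}E=-\widetilde\nabla_{V'}E=0$, and so $\nabla_VE=0$ on $\Delta$. Next, still on $\Delta$,
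$$\nabla_{U'}\nabla_VE=-\nabla_V\widetilde\nabla_{U'}E=0,\qquad \nabla_{U''}\nabla_VE=[\nabla_{U''},\nabla_V]E=-i\omega(U'',V).$$
Thus, on $\Delta$,
$$E=1,\qquad\nabla_VE=0,\qquad\nabla_U\nabla_VE=\beta(U,V):=-\tfrac12\omega(U,jV)-\tfrac i2\omega(U,V).\tag{9}$$
The real part of $\beta$ is negative definite, and $|E|<1$ off $\Delta$. Compactness gives the bound on $|E|$.

The operator $\Lambda$ restricts to $X$ on $\Delta$, and
$$[\Lambda,\nabla_V]=\nabla_{[X,V]}-i\omega(X,V)+iVf=\nabla_{[X,V]}.$$
Applying $\Lambda$ to (9) therefore gives, on $\Delta$,
$$\Lambda E=0,\qquad \nabla_V\Lambda E=0,\qquad \nabla_U\nabla_V\Lambda E=(\mathcal L_X\beta)(U,V)=-\tfrac12\omega\big(U,(\mathcal L_Xj)V\big).$$
Taylor's formula in $x$ gives (8). ∎

By the Gaussian bound, a factor $r$ multiplying $E^k$ counts as $k^{-1/2}$. We record this as follows. A **term of weight $m$** is a kernel $k^{n-\ell}E^kc$, where $\ell\in\mathbb Z$ and $c$ is a smooth section of $A\boxtimes A^*$, independent of $k$ and supported in $\{E\ne0\}$, with
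$$c=O(r^\nu),\qquad \nu\in\mathbb Z_{\ge0},\qquad m=2\ell+\nu .$$
Let $\mathcal G_m$ consist of the kernels which, for every $N$, equal a finite sum of terms of weight at least $m$ plus a uniform $O(k^{-N})$.

Cutting off the $c_\ell$ away from $\Delta$ changes (1) by exponentially small terms. We may therefore assume that they are supported near $\Delta$. Then (1) gives
$$\Pi\in\Pi^0+\mathcal G_1,\qquad \Pi^0=(k/2\pi)^nE^kc_0\in\mathcal G_0 .$$

Every $G\in\mathcal G_m$ satisfies $|G|\le Ck^{-m/2}(1+k^ne^{-\varepsilon kr^2})$. Schur's test and integration give
$$\|G\|=O(k^{-m/2}),\qquad \|G\|_z:=\|G(z,\cdot)\|_{L^2}+\|G(\cdot,z)\|_{L^2}=O(k^{(n-m)/2}).\tag{10}$$

**Lemma 3.** *Let $a\in C^\infty(M,\operatorname{End}A)$, let $V$ be a vector field, and put $C_f=[\hat f,\Pi]$.*

- *(a) $[a,\Pi]\in\mathcal G_1$.*
- *(b) $P_V\Pi\in\mathcal G_{-1}$ and $P_{V''}\Pi\in\mathcal G_0$.*
- *(c) $C_f\in\mathcal G_2$. If $f$ is Killing at $z$, then $\|C_f\|_z=O(k^{(n-3)/2})$.*

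*Proof.* (a) The section $a(x)c_0-c_0a(y)$ vanishes on $\Delta$.

(b) We have
$$P_V(E^kc)=E^k\Big(k\,\frac{\nabla_VE}{E}\,c+D_Vc\Big).$$
Since $\nabla_VE=O(r)$, this lowers weights by at most one. Since $\nabla_{V''}E=O(r^2)$, we also have $P_{V''}\Pi^0\in\mathcal G_0$. Apply these two observations to (1).

(c) The field $X$ preserves the Liouville measure. Integrating by parts in $y$, we see that the kernel of $C_f$ is obtained from (1) by the substitution
$$E^kc\ \longmapsto\ E^k\big(ihc+\tfrac ik\dot c\big).$$
Here $\dot c$ is the derivative of $c$ along $(X,X)$ induced by $D_X$ and its dual.

Since $(X,X)$ is tangent to $\Delta$, $c=O(r^\nu)$ implies $\dot c=O(r^\nu)$. Also $h=O(r^2)$. So the substitution raises weights by two. Moreover $\dot c_0=[D_X,\mathrm{id}]=0$ on $\Delta$. Hence
$$C_f\in ih\,\Pi^0+\mathcal G_3\subset\mathcal G_2 .$$
If $f$ is Killing at $z$ and one of $x,y$ equals $z$, then $(\mathcal L_Xj)(y)=O(r)$, so (8) gives $h=O(r^3)$. The second bound in (10) then holds with $m=3$. ∎

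The last lemma serves only to show that $Q(f)$ has a complete Toeplitz expansion.

**Lemma 4.** *If $G\in\mathcal G_0$, then $\Pi G\Pi\in\mathcal T$.*

*Proof.* Call an operator *split* if it is a finite sum of operators $k^{\ell}a\Pi u$, with $\ell\in\mathbb Z$, $a\in C^\infty(M,\operatorname{End}A)$ and $u\in C^\infty(M)$. Since $\Pi(a\Pi u)\Pi=T(a)T(u)$, compressing a split operator by $\Pi$ gives an element of $\mathcal T[k]$.

Consider a term $k^{n-\ell}E^kc$ of weight $m=2\ell+\nu$. Since $c_0=\mathrm{id}$ on $\Delta$, Taylor's formula and a partition of unity give, in the ambient Euclidean coordinates,
$$c=\sum_{|\alpha|=\nu}a_\alpha(x)(x-y)^\alpha c_0+O(r^{\nu+1}).$$
Modulo $\mathcal G_{m+1}$, the term is therefore equal to
$$(2\pi)^nk^{-\ell}\sum_{|\alpha|=\nu} a_\alpha(x)(x-y)^\alpha\,\Pi(x,y),$$
which is split, as one sees by expanding $(x-y)^\alpha$.

Repeating this $2N$ times and using (10), we get $\Pi G\Pi=S_N+O(k^{-N})$ with $S_N\in\mathcal T[k]$. Since $\|G\|=O(1)$, (3) gives $S_N\in\mathcal T$ and $S_{N+1}-S_N\in k^{-N}\mathcal T$. The coefficients of the $S_N$ thus stabilize and form an expansion of $\Pi G\Pi$. ∎

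## 5. Proof of the theorem

For operators, $O(\cdot)$ refers to the operator norm. Since $L^k$ has curvature $-ik\omega$,
$$[P_U,P_V]=P_{[U,V]}-ik\,\omega(U,V)+F^D(U,V).\tag{11}$$

### Assertion 1

By Lemma 3(b), $k^{-1}P_X\Pi\in\mathcal G_1$. So $Q(f)-T(f)$ lies in $\mathcal T$ by Lemma 4, and it is $O(k^{-1/2})$ by (10). Its principal symbol therefore vanishes.

All expressions in assertions 2–4 now lie in $\mathcal T[k]$, so (3) applies to them.

### Assertion 2

By (7) and Lemma 3(a),(c),
$$[Q(f),T(a)]=\Pi[\hat f,a]\Pi+O(k^{-3/2})=\tfrac ikT([D_X,a])+O(k^{-3/2}).$$
Apply this to both terms of $S=T(a_0)+k^{-1}T(a_1)+O(k^{-2})$. It gives
$$ik[Q(f),S]=-T([D_X,a_0])+O(k^{-1/2}),$$
and the remainder lies in $k^{-1}\mathcal T$ by (3).

### Assertion 3

We have $X_{fg}=fY+gX$ and $Y'f=\omega(X'',Y')=-X''g$. So (4) gives
$$P_{X_{fg}}=fP_Y+gP_X+\tfrac12(X'g-X''g).$$
Expanding $\hat f\hat g$, and then using (11) for $[P_{X''},P_Y]$, we obtain
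$$\begin{aligned}
\hat f\hat g-\widehat{fg}-\tfrac1{2ik}\{f,g\}&=-k^{-2}\big(P_XP_Y-ik\,X''g\big)\\
&=-k^{-2}\big(P_{X'}P_Y+P_YP_{X''}+P_{[X'',Y]}+F^D(X'',Y)\big).
\end{aligned}\tag{12}$$

By Lemma 3(b), $P_V\Pi=O(k^{1/2})$ and $P_{V''}\Pi=O(1)$. The formal adjoint of $P_V$ is $-P_{\bar V}$ plus an endomorphism of $A$ independent of $k$. Hence also $\Pi P_V=O(k^{1/2})$ and $\Pi P_{V'}=O(1)$.

The compression of (12) by $\Pi$ is therefore $O(k^{-3/2})$. By (7) and Lemma 3(c), $Q(f)Q(g)=\Pi\hat f\hat g\Pi+O(k^{-2})$. Together with assertion 1, this gives
$$Q(f)Q(g)-Q(fg)-\tfrac1{2ik}Q(\{f,g\})=O(k^{-3/2}),$$
and (3) concludes.

### Assertion 4

Fix $g$, and let
$$\Gamma(f)=[Q(f),Q(g)]-\tfrac1{ik}Q(\{f,g\})-\tfrac1{ik^2}T(R(X,Y)).$$
Equation (11) gives the Kostant–Souriau identity
$$[\hat f,\hat g]=\tfrac1{ik}\widehat{\{f,g\}}-k^{-2}F^D(X,Y).$$
Combining it with (6) and (7), we find
$$\Gamma(f)=C_f(1-\Pi)C_g-C_g(1-\Pi)C_f-\tfrac1{2k^2}T\big(F^K(X,Y)\big).\tag{13}$$
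This is $O(k^{-2})$, so $k^2\Gamma(f)\in\mathcal T$. Let $w(f)$ be its principal symbol. We must show that $w=0$.

*Step 1: $w$ is a derivation.* Put $\mathcal J(S)=Q(f)S+SQ(f)$. By assertion 3, $Q(f^2)-Q(f)^2\in k^{-2}\mathcal T$. By assertion 2, the commutator of this difference with $Q(g)$ is $O(k^{-3})$. This gives the first line below; the second follows from assertion 3, and the third from (2):
$$\begin{aligned}
{}[Q(f^2),Q(g)]&=\mathcal J\big([Q(f),Q(g)]\big)+O(k^{-3}),\\
Q(2f\{f,g\})&=\mathcal J\big(Q(\{f,g\})\big)+O(k^{-2}),\\
T(R(2fX,Y))&=\mathcal J\big(T(R(X,Y))\big)+O(k^{-1}).
\end{aligned}$$
Hence $\Gamma(f^2)=\mathcal J(\Gamma(f))+O(k^{-3})$, so $w(f^2)=2f\,w(f)$. By polarization, the linear map $w$ is a derivation. In particular, $w(f)(z)$ depends only on $df(z)$.

*Step 2: $w$ vanishes.* Fix $z\in M$. By Step 1, linearity and Lemma 1, we may assume that $f$ is Killing at $z$. Evaluate the kernels in (13) at $(z,z)$.

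By the Cauchy–Schwarz inequality, $\|1-\Pi\|\le1$, (10) and Lemma 3(c), each of the first two terms is bounded by
$$\|C_f\|_z\,\|C_g\|_z=O\big(k^{(n-3)/2}\,k^{(n-2)/2}\big)=o(k^{n-2}).$$
The third term is $o(k^{n-2})$ by (2), because $F^K(X,Y)(z)=0$ by Lemma 1. So the kernel of $k^2\Gamma(f)$ at $(z,z)$ is $o(k^n)$, and (2) gives $w(f)(z)=0$. ∎

## 6. The subprincipal symbol maps

For completeness, we recall from [1] how the theorem yields all subprincipal symbol maps. Assume, as in [1], that $D_X$ preserves the metric of $A$ for real symplectic $X$. Then $Q(f)^*=Q(\bar f)$. For $S\in\mathcal T$ with scalar principal symbol $f$, put
$$\sigma_s(S)=\sigma\big(k(S-Q(f))\big).$$
This map is linear and satisfies $\sigma_s(S^*)=\sigma_s(S)^*$, as well as $\sigma_s(k^{-1}S)=\sigma(S)$ for every $S\in\mathcal T$. By assertion 3,
$$\sigma_s(S_1S_2)=\sigma(S_1)\sigma_s(S_2)+\sigma_s(S_1)\sigma(S_2)+\tfrac1{2i}\{\sigma(S_1),\sigma(S_2)\}.$$

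Any other linear map with these three properties differs from $\sigma_s$ by a real derivation of the principal symbol. Such a derivation has the form $f\mapsto\alpha(X_f)$ for a unique one-form $\alpha$ with values in the Hermitian endomorphisms of $A$. Replacing $D$ by $D+i\alpha$ produces exactly this change. Thus every subprincipal symbol map comes from a unique such $D$.

## References

Theorem and section numbers refer to the arXiv versions.

[1] L. Charles, *Subprincipal symbol for Toeplitz operators*, Lett. Math. Phys. 106 (2016); arXiv:1410.2066.

[2] L. Charles, *Quantization of compact symplectic manifolds*, J. Geom. Anal. 26 (2016); arXiv:1409.8507.

[3] L. Charles, *Semi-classical properties of geometric quantization with metaplectic correction*, Comm. Math. Phys. 270 (2007); arXiv:math/0602168.

[4] T. Foth and A. Uribe, *Remarks on the naturality of quantization*, arXiv:math/0410016.

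[5] L. Ioos, *On the composition of Berezin-Toeplitz operators on symplectic manifolds*, arXiv:1703.05688.

[6] A. Karabegov and M. Schlichenmaier, *Identification of Berezin-Toeplitz deformation quantization*, arXiv:math/0006063.

[7] X. Ma and G. Marinescu, *Berezin-Toeplitz quantization on Kähler manifolds*, arXiv:1009.4405.

[8] G. M. Tuynman, *Quantization: towards a comparison between methods*, J. Math. Phys. 28 (1987).
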